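\documentclass[final]{iopart}
\usepackage{amsfonts,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\one}{{\bf 1}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Pumping restrictions for current fluctuations in driven stochastic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The No-Pumping and Pumping-Restriction Theorems constrain the average currents in a periodically driven Markov chain. We extend them to current cumulants of every order and prove that the extension is complete. The relations that hold for all driving protocols are labelled by harmonic polynomials, and no other equality holds, even for weak driving. The relations follow from an exact finite-time identity of the Jarzynski type.
\end{abstract}

\tableofcontents
\maketitle

\section{Introduction}

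The No-Pumping Theorem \cite{rahav} is one of the few statements about molecular machines that hold at any driving speed. To recall it, consider a particle that hops between the vertices of a graph. It jumps from state $i$ to a neighboring state $j$ with the rate
\begin{equation}
k_{ji}=a_i c_{ij},\qquad a_i=e^{E_i},\qquad c_{ij}=c_{ji}=e^{-W_{ij}},
\label{rates}
\end{equation}
where the $E_i$ are {\it well depths} and the $W_{ij}$ are {\it barrier heights}. Periodic changes of these parameters generally make the particle circulate around the loops of the graph. This is the {\it stochastic pump effect}. The theorem says that the average circulation is zero if the barriers are kept fixed, and also if the well depths are kept fixed.

The Pumping-Restriction Theorem \cite{prt} covers the case in which the wells and some of the barriers are driven. Let $Q_\ell$ be the net number of jumps through a link $\ell$. In an equivalent form, the theorem says that the averages per period satisfy
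\begin{equation}
\sum_{\ell\in{\rm cycle}} e^{W_\ell}\,\lla Q_\ell\rra=0
\label{prt}
\end{equation}
for every oriented cycle whose barriers are all fixed. Thus each independent undriven cycle gives one relation that no protocol can violate.

Both theorems concern averages, whereas the motion of a single molecule is dominated by noise. In his review of geometric phases in stochastic kinetics, Sinitsyn \cite[section 9.3]{review} asked whether they extend to current fluctuations, and whether the Pumping-Restriction Theorem is connected with exact results such as the Jarzynski equality \cite{jarzynski}.

The most obvious extension is false. One might expect fixed barriers to make all odd cumulants vanish, but we will meet a three-state ring with zero mean current and a nonzero third cumulant. The situation changes when there is more than one loop. Take two states joined by three branches, each containing one intermediate state, and let all barriers be equal and fixed. However unevenly the five wells are driven, the three branch currents turn out to have equal variances, and their third cumulants add up to zero.

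In this paper we find all relations of this kind, for every graph, every set of driven barriers and every order. We show that the cumulant generating function lies in an explicit ideal of power series, which does not depend on the protocol. The linear part of this statement is (\ref{prt}). We then prove the converse: up to any order, the generating functions of actual protocols fill an open subset of that ideal. We also show that the other half of the No-Pumping Theorem, the one with fixed wells, has no counterpart for higher cumulants.

The result for average currents has been carried over to diffusions \cite{horowitz}, to semi-Markov processes \cite{maes} and to interacting particles \cite{asban,mandal}. Closest to our starting point is the work of Maes, Neto\v{c}n\'y and Thomas \cite{maes}, who traced no-pumping to the fact that fixed barriers fix the embedded jump chain. For fluctuations, Sinitsyn, Akimov and Chernyak \cite{susy} found fluctuation relations for certain driven networks, and Ren, Chernyak and Sinitsyn \cite{ren} found a duality between the counting statistics of pairs of protocols on a ring. Inequalities for current fluctuations under periodic driving were obtained in \cite{barato}. Recently, Aslyamov and Esposito \cite{aslyamov} expressed current covariances through response kernels and applied their formula to a two-loop network in the no-pumping regime. Our proof that the restrictions hold is short. It uses an exponential martingale, a standard device whose application to currents is developed in \cite{raghu}. What is new, to our knowledge, is the resulting hierarchy of relations and the proof that it is complete.

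The paper is arranged as follows. Section 2 introduces the counting statistics. Section 3 states the two theorems and derives the restrictions. Section 4 proves that there are no others; the later sections do not rely on its technique. Section 5 writes out the lowest-order relations, section 6 applies them to models of molecular motors, and section 7 lists what remains open.

\section{Counting statistics on a driven network}

Let $G$ be a connected graph with $n$ states and $b\ge1$ independent cycles. Each link joins two different states, and two states are joined by at most one link. A {\it protocol} is a bounded, piecewise continuous, $T$-periodic choice of the driven parameters in (\ref{rates}).

Let $Q_{ij}(t)=-Q_{ji}(t)$ be the net number of jumps from $i$ to $j$ up to time $t$. We attach a counting field $x_{ij}=-x_{ji}$ to each link and write $x\cdot Q=\sum_\ell x_\ell Q_\ell$, where each link is counted once. Define the matrices $L(t)$ and $M(t)$ by
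\begin{equation}
(Lh)_i=\sum_j k_{ji}\,(e^{x_{ij}}h_j-h_i),\qquad \dot M=ML,\qquad M(0)=1.
\label{L}
\end{equation}
Here $L$ is the transpose of the Hamiltonian used in \cite{review}, with $x$ in place of the imaginary counting field. If $\la p|$ is the initial distribution and $|\one\ra$ is the vector with unit entries, then
\begin{equation}
\la e^{x\cdot Q(t)}\ra=\la p|M(t)|\one\ra .
\label{mgf}
\end{equation}
Brackets between vectors involve no complex conjugation, and $|i\ra$ denotes the basis vector of state $i$.

At $x=0$, $M(T)$ is a stochastic matrix with positive entries. Its eigenvalue $1$ is simple and dominant, so it continues to an eigenvalue $\Lambda(x)$ that is analytic near $x=0$. The function
\begin{equation}
S=\ln\Lambda
\end{equation}
generates the long-time cumulants per period, which we denote by $\lla\cdots\rra$.

A {\it gauge transformation} $x_{ij}\to x_{ij}+u_j-u_i$ conjugates $L$ by a constant diagonal matrix and leaves $S$ unchanged. Choose a spanning tree. The $b$ remaining links close cycles $z_1,\ldots,z_b$, with $z_a(\ell)\in\{0,\pm1\}$. Then $S$ depends only on the {\it circulations}
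\begin{equation}
\chi_a=\sum_\ell z_a(\ell)\,x_\ell ,
\end{equation}
and its derivatives in $\chi$ are the joint cumulants of the currents $Q_1,\ldots,Q_b$ through those $b$ links.

We will treat generating functions as formal power series. Let $\mathcal R$ be the ring of real power series in $x$, and let $R\subset\mathcal R$ be the ring of power series in $\chi$. The {\it ideal generated by} some series is the set of their linear combinations with coefficients in the ring. We write $\mm$ for the ideal of $R$ generated by $\chi_1,\ldots,\chi_b$. Knowing the cumulants up to order $N$ is the same as knowing $S$ modulo $\mm^{N+1}$. For an ideal $I\subset R$, we write $I_N$ for the finite-dimensional space of its elements truncated at order $N$.

\section{Restrictions on current cumulants}

\subsection{The Cumulant-Restriction Theorem}

Let $D$ be the set of links with driven barriers. The other links will be called {\it fixed}, and their barriers have prescribed values. The states and the fixed links form a graph $G_0$. Suppose that exactly $m$ of its connected components contain a cycle, and that they have $b_1,\ldots,b_m$ independent cycles. Put $b_0=b_1+\cdots+b_m$. For each state define
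\begin{equation}
K_i(x)=\sum_{j:\ ij\ {\rm fixed}}c_{ij}\,(e^{x_{ij}}-1),\qquad
d_i=\sum_{j:\ ij\ {\rm fixed}}c_{ij}.
\label{K}
\end{equation}
Let $J$ be the ideal of $\mathcal R$ generated by the $K_i$ and by the $x_\ell$ with $\ell\in D$, and let
\begin{equation}
I=J\cap R .
\end{equation}
This ideal depends only on the graph and on the fixed barriers. Our main result consists of three assertions.

\medskip\noindent
{\bf Cumulant-Restriction Theorem.} {\it Let all well depths and the barriers in $D$ be driven.

{\rm (i)} For every protocol, $S\in I$.

{\rm (ii)} There is an analytic map $\eta\mapsto\chi(\eta)$, with $\chi(0)=0$, that is determined by the fixed barriers and has the following property. Here $\eta=(\eta^1,\ldots,\eta^m)$ and $\eta^\alpha\in\mathbb R^{b_\alpha}$. A series $f\in R$ belongs to $I$ if and only if
\begin{equation}
H(\partial_\eta)\,f(\chi(\eta))\big|_{\eta=0}=0
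\label{harm}
\end{equation}
for every polynomial $H$ that is harmonic in each of $\eta^1,\ldots,\eta^m$. These conditions impose exactly $h_1+\cdots+h_N$ independent linear relations on the cumulants of orders $1,\ldots,N$, where
\begin{equation}
\sum_{k\ge0}h_k t^k=\frac{(1+t)^m}{(1-t)^{b_0-m}} .
\label{hilbert}
\end{equation}

{\rm (iii)} For every $N$, the truncations of $S$ form a set with nonempty interior in $I_N$. This remains true if the period is prescribed and the parameters are confined to an arbitrarily small neighborhood of given static values.}
\medskip

By (iii), any linear, polynomial or analytic equality that holds among finitely many cumulants for all protocols is a consequence of (\ref{harm}).

The first coefficient in (\ref{hilbert}) is $h_1=b_0$, which counts the relations (\ref{prt}). If all barriers are fixed, then $h_k$ is the number of spherical harmonics of degree $k$ in $b$ variables. A single ring therefore has no restriction beyond the mean. A graph with two cycles has two new restrictions at every order, and a graph with three cycles has $2k+1$ at order $k$.

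The case of fixed wells is quite different.

\medskip\noindent
{\bf Fixed-Well Theorem.} {\it Let the well depths be fixed and all barriers be driven. Then $S\in\mm^2$, and assertion {\rm (iii)} holds with $\mm^2$ in place of $I$. Thus the vanishing of the average currents is the only equality valid for all protocols.}
\medskip

The inclusion $S\in\mm^2$ is the known result of \cite{rahav}: the Boltzmann distribution is stationary at all times and carries no current. We prove (i) and (ii) in the rest of this section, and the remaining claims in section 4.

\subsection{An equality of the Jarzynski type}

By (\ref{L}) and (\ref{K}),
\begin{equation}
\la i|L(t)|\one\ra=a_i(t)K_i(x)+\sum_{j:\ ij\in D}k_{ji}(t)\,(e^{x_{ij}}-1),
\label{L1}
\end{equation}
and the evolution equation gives
\begin{equation}
M(t)|\one\ra=|\one\ra+\int_0^t dt'\,M(t')L(t')|\one\ra .
\label{duhamel}
\end{equation}
Consequently $\la e^{x\cdot Q(t)}\ra-1$ belongs to $J$ at every time. In particular, suppose that a complex field $x$ vanishes on $D$ and satisfies $K_i(x)=0$ for all $i$. Then
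\begin{equation}
\la e^{x\cdot Q(t)}\ra=1
\label{jar}
\end{equation}
for every time, initial distribution and protocol. As in the Jarzynski equality, the exponential average does not depend on how the system is driven.

Now let $\la\psi|$ be the left eigenvector of $M(T)$ with eigenvalue $\Lambda$, normalized by $\la\psi|\one\ra=1$. Applying it to (\ref{duhamel}) at $t=T$ gives $\Lambda-1=\int_0^Tdt\,\la\psi|ML|\one\ra$. Together with (\ref{L1}), this yields
\begin{equation}
S=\sum_i\rho_i(x)K_i(x)+\sum_{\ell\in D}\sigma_\ell(x)\,x_\ell ,
\label{Sformula}
\end{equation}
where the $\sigma_\ell$ are analytic and
\begin{equation}
\rho_i(x)=\frac{\ln\Lambda}{\Lambda-1}\int_0^Tdt\,a_i(t)\,\la\psi|M(t)|i\ra .
\end{equation}
Hence $S\in J$. Since $S$ is gauge invariant, $S\in I$, which proves (i). For later use, note that
\begin{equation}
\rho_i(0)=\int_0^Tdt\,a_i(t)p_i(t),
\label{rho0}
\end{equation}
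where $p(t)$ is the periodic solution of the master equation.

The argument makes no use of the form of the rates on $D$. It also applies to finitely many interacting particles, provided that their configurations form a finite irreducible chain in which particles move one at a time. Suppose that the total rate of hops from $i$ to $j$ along a fixed link is $a_ic_{ij}$, where $a_i$ may depend on time and on the whole configuration. Then every entry of $L|\one\ra$ is again in $J$, and so $S\in I$. This extends to all cumulants the no-pumping theorem for zero-range interactions \cite{asban}.

\subsection{The reference gauge}

Choose any allowed static values of the parameters, and let $L^0$ be the corresponding matrix (\ref{L}). Put
\begin{equation}
y_i(x)=\la i|L^0|\one\ra-\la 1|L^0|\one\ra,\qquad i=2,\ldots,n .
\end{equation}
We claim that $(\chi,y)$ is a system of coordinates near $x=0$. The number $b+n-1$ of these functions equals the number of links, so it suffices to show that their linear parts have no common zero other than $x=0$. If $\chi=0$, then $x_{ij}=u_j-u_i$ for some $u$. If the linear parts of the $y_i$ also vanish, then the vector $L^0|_{x=0}\,u$ is constant. Its equilibrium average is zero, so it vanishes. Therefore $u$ is constant and $x=0$, as claimed.

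Let $x^0(\chi)$ be the field with coordinates $(\chi,0)$. We call it the {\it reference gauge}. In this gauge
\begin{equation}
L^0|\one\ra=\lambda(\chi)|\one\ra ,
\label{ref}
\end{equation}
where $\lambda$ is the leading eigenvalue of $L^0$.

By (\ref{L1}), every $y_i$ belongs to $J$. Hence any $f\in\mathcal R$ differs from $f(x^0(\chi))\in R$ by an element of $J$. This has two consequences:
\begin{equation}
R/I\cong\mathcal R/J,
\label{iso}
\end{equation}
and $I$ is generated by the series $K_i(x^0(\chi))$ and $x^0_\ell(\chi)$, $\ell\in D$.

\subsection{Harmonic polynomials and the number of relations}

We now apply the same construction to a component of $G_0$ that has at least one link, treating it as a graph in its own right and taking $a_i=1/d_i$. The fields on its links acquire coordinates $(\chi^\alpha,y^\alpha)$, where the $y^\alpha$ are differences of the ratios $K_i/d_i$. At $y^\alpha=0$, all these ratios equal the leading eigenvalue, which we call $g_\alpha(\chi^\alpha)$. For a tree there are no circulations, and this eigenvalue is zero. Therefore $J$ is generated by the $x_\ell$ with $\ell\in D$, by all the coordinates $y^\alpha$, and by $g_1,\ldots,g_m$.

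Let $C_\alpha=\sum_\ell c_\ell$, where this sum and the next two run over the component. Summing $K_i=d_ig_\alpha$ over its states gives
\begin{equation}
g_\alpha=\frac1{C_\alpha}\sum_\ell c_\ell\,(\cosh x_\ell-1)\qquad{\rm at}\quad y^\alpha=0 .
\end{equation}
So $g_\alpha$ has no linear term, and to first order the field obeys the Kirchhoff law $\sum_jc_{ij}x_{ij}=0$. This means that, to first order, $c_\ell x_\ell=\sum_a\xi_az_a(\ell)$, where the $z_a$ are now the cycles of the component. It follows that $\chi^\alpha=\Omega\xi$, with the positive definite {\it loop resistance matrix}
\begin{equation}
\Omega_{aa'}=\sum_\ell z_a(\ell)z_{a'}(\ell)\,e^{W_\ell}.
\label{Omega}
\end{equation}
Moreover $g_\alpha$ is even, because the matrix (\ref{L}) at $-x$ is similar to the transpose of the one at $x$. Thus
\begin{equation}
g_\alpha=\frac{1}{2C_\alpha}\,\chi^\alpha\cdot\Omega^{-1}\chi^\alpha+{\rm O}(|\chi^\alpha|^4).
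\label{g}
\end{equation}

By the Morse lemma there are analytic coordinates $\eta^\alpha$ in which $g_\alpha=|\eta^\alpha|^2$. Consider the field that vanishes on $D$, has all $y^\alpha=0$, and has the coordinates $\eta$. We define $\chi(\eta)$ to be its circulations in $G$. Then $f\in R$ belongs to $J$ exactly when $f(\chi(\eta))$ belongs to the ideal generated by $|\eta^1|^2,\ldots,|\eta^m|^2$.

The pairing $H(\partial)f(0)$ is positive definite on homogeneous polynomials of each degree. With respect to it, multiplication by $|\eta^\alpha|^2$ is adjoint to the Laplacian in $\eta^\alpha$. The orthogonal complement of the last ideal therefore consists of the polynomials that are harmonic in each $\eta^\alpha$. This proves (\ref{harm}).

The quotient by that ideal has a basis of monomials in which the first variable of each $\eta^\alpha$ has exponent $0$ or $1$. Counting them by degree gives $\prod_\alpha(1+t)/(1-t)^{b_\alpha-1}$, which is (\ref{hilbert}). By (\ref{iso}), the dimension of $R/(I+\mm^{N+1})$ is then $1+h_1+\cdots+h_N$. The first term accounts for the trivial condition $S(0)=0$, and the proof of (ii) is complete.

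\section{Completeness of the restrictions}

We prove assertion (iii) and the Fixed-Well Theorem together. In the second case, $I$ stands for $\mm^2$ throughout this section. We fix $N$ and a static reference $L^0$, and evaluate all matrices in the gauge $x=x^0(\chi)$. Let $\la\pi|$ be the left eigenvector of $L^0$ with eigenvalue $\lambda$, normalized by $\la\pi|\one\ra=1$. At $\chi=0$ it is the Boltzmann distribution.

The plan is to perturb the reference by pulses whose matrices have rank one. Products of such pulses follow arbitrary walks on the graph, and this produces every element of $I$. The difficulty is that $S$ is the logarithm of such a product, so that different walks are mixed nonlinearly. Section 4.2 separates them.

\subsection{Pulses separated by relaxation}

A {\it step} is a time interval with constant allowed parameters. For the evolution matrix $M$ of a finite sequence of steps, put
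\begin{equation}
F(M)=\la\pi|M|\one\ra .
\end{equation}
This series equals $1$ at $\chi=0$.

Consider a period that consists of sequences $M_1,\ldots,M_r$, each followed by a time $\tau$ at the reference parameters. As $\tau\to\infty$, the matrix $e^{\tau(L^0-\lambda)}$ converges to $|\one\ra\la\pi|$, uniformly for complex $\chi$ near zero. The evolution matrix of the period, multiplied by $e^{-r\tau\lambda}$, thus converges to a matrix of rank one whose nonzero eigenvalue is $\prod_aF(M_a)$. This eigenvalue is simple, so
\begin{equation}
S-r\tau\lambda\ \longrightarrow\ \sum_{a=1}^r\ln F(M_a).
\label{reset}
\end{equation}
The convergence is uniform in a complex neighborhood of $\chi=0$ and of the given durations of the steps. It therefore holds for all derivatives in these variables.

Let $\mathcal T$ be the linear span of the series $\ln F(M)$, truncated at order $N$. Both $S$ and $\tau\lambda$ are generating functions of allowed protocols, so they lie in $I$. Hence (\ref{reset}) with $r=1$ gives $\mathcal T\subset I_N$. Our next goal is to show that $\mathcal T=I_N$.

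Call $A=|u_A\ra\la v_A|$ a {\it pulse} if it is a limit of allowed matrices $L$ and $\la v_A|u_A\ra=-d_A$ for a positive constant $d_A$. Then $e^{tA}=1+sA$ with $s=(1-e^{-td_A})/d_A$. The space $\mathcal T$ is finite-dimensional and hence closed. So for any pulses $A_1,\ldots,A_k$ and all small $s_a>0$, it contains the truncation of $\ln F$, where
\begin{equation}
F=\la\pi|(1+s_1A_1)\cdots(1+s_kA_k)|\one\ra .
\label{word}
\end{equation}

\subsection{Products of pulses}

An element of $R$ is invertible if it is nonzero at $\chi=0$. Call a sequence of pulses $A_1,\ldots,A_k$ a {\it chain} if all the overlaps $\la v_{A_a}|u_{A_{a+1}}\ra$ are invertible, and call the product of these overlaps its {\it weight}.

\medskip\noindent
{\bf Lemma.} {\it Suppose that a finite set of pulses has the following properties.

{\rm (a)} Any pulse can be joined to any other by a chain.

{\rm (b)} There is a pulse $A_*$ such that, for every $z\in\mathbb Z^b$, some chain from $A_*$ to $A_*$ has weight $e^{z\cdot\chi}$ times a nonzero constant.

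{\rm (c)} The ideal $I$ is generated by the products $f_Af'_B$, where $f_A=\la\pi|u_A\ra$ and $f'_B=\la v_B|\one\ra$.

Then $\mathcal T=I_N$.}
\medskip

\noindent{\it Proof.} Let $\varphi$ be a linear functional on $R$ that vanishes on $\mm^{N+1}$ and on $\mathcal T$. We must show that it vanishes on $I$. Since $I\subset\mm$, we have $\varphi(I^{N+1})=0$. It therefore suffices to show, for each $p\ge1$, that $\varphi(I^{p+1})=0$ implies $\varphi(I^p)=0$.

Assume $\varphi(I^{p+1})=0$. By (c), $F-1$ in (\ref{word}) is a polynomial in the $s_a$ with coefficients in $I$. Expanding the logarithm, we find
\begin{equation}
\sum_{q=1}^p\frac{(-1)^{q-1}}{q}\,\varphi\big((F-1)^q\big)=0 .
\label{logexp}
\end{equation}
This polynomial equation holds on an open set of values of the $s_a$, so it holds identically.

Take a chain $A_1,\ldots,A_k$ as in (b), and apply (\ref{logexp}) to
\begin{equation}
F=\la\pi|M'\,(1+s_1A_1)\cdots(1+s_kA_k)\,M''|\one\ra .
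\end{equation}
Here $M'$ and $M''$ are further products of the form (\ref{word}), with their own variables $s'$ and $s''$. We extract the coefficient of $(s_1\cdots s_k)^p$. Since $F$ has degree at most one in each $s_a$, only the term $q=p$ contributes. Its contribution is the $p$th power of the coefficient of $s_1\cdots s_k$ in $F$. Hence
\begin{equation}
\varphi\big(e^{pz\cdot\chi}\,U^pV^p\big)=0,\qquad
U=\la\pi|M'|u_{A_*}\ra,\quad V=\la v_{A_*}|M''|\one\ra ,
\label{UV}
\end{equation}
for every $z\in\mathbb Z^b$.

The functions $e^{pz\cdot\chi}$ span $R$ modulo $\mm^{N+1}$. Indeed, their span contains $\prod_a(e^{p\chi_a}-1)^{n_a}$, whose lowest term is a multiple of $\prod_a\chi_a^{n_a}$. So (\ref{UV}) says that all coefficients of the polynomial $U^pV^p$ in $s',s''$ lie in the ideal
\begin{equation}
\mathcal K=\{f\in R:\ \varphi(hf)=0\ {\rm for\ all}\ h\in R\}.
\end{equation}

It remains to choose $M'$ and $M''$. By (a), there is a chain $A_*,B_1,\ldots,B_w$ in which every pulse occurs among the $B_a$. Take $M''=(1+s_1''B_1)\cdots(1+s_w''B_w)$. Grouping the terms of $V$ by their last pulse gives
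\begin{equation}
V=\sum_B\beta_B(s'')\,f'_B ,
\end{equation}
where the $\beta_B$ are polynomials with coefficients in $R$. Let $w(B)$ be the last position of $B$ in $B_1,\ldots,B_w$. Every monomial of $\beta_B$ divides $s''_1\cdots s''_{w(B)}$. The coefficient of this largest monomial is the weight of a chain, so it is invertible. Choosing $M'$ in the same way, from a chain that ends at $A_*$, gives $U=\sum_A\alpha_A(s')f_A$ with the corresponding properties.

In multi-index notation, and with positive multinomial coefficients $C_{\mu\nu}$,
\begin{equation}
U^pV^p=\sum_{|\mu|=|\nu|=p}C_{\mu\nu}\,\alpha^\mu\beta^\nu\,f^\mu f'^{\,\nu}.
\label{multi}
\end{equation}
Order the monomials in $s',s''$ lexicographically. The leading coefficient of each $\alpha^\mu\beta^\nu$ is invertible. The exponent of $s''_a$ in its leading monomial is $\sum_{B:\,w(B)\ge a}\nu_B$. The positions $w(B)$ are distinct, so these exponents determine $\nu$. Likewise the exponents of $s'$ determine $\mu$. Thus different pairs $(\mu,\nu)$ have different leading monomials.

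The highest of these monomials occurs in only one term of (\ref{multi}). Its coefficient is an invertible multiple of $f^\mu f'^{\,\nu}$, so this product lies in $\mathcal K$. We subtract the whole term, whose coefficients now lie in $\mathcal K$, and repeat. In this way all the products $f^\mu f'^{\,\nu}$ are found to lie in $\mathcal K$. They generate $I^p$, and so $\varphi(I^p)=0$. \hfill$\square$

\subsection{Driven wells}

In the setting of the Cumulant-Restriction Theorem, we use pulses of two kinds:
\begin{equation}
A_i=|i\ra\sum_{j:\ ij\ {\rm fixed}}c_{ij}\big(e^{x_{ij}}\la j|-\la i|\big),\qquad
A_{ij}=|i\ra\big(e^{x_{ij}}\la j|-\la i|\big).
\label{pulses}
\end{equation}
There is one $A_i$ for each state with $d_i>0$, and one $A_{ij}$ for each orientation of each link in $D$. We say that these pulses {\it sit at} $i$.

To obtain $A_i$ as a limit, take $a_i=1$ and let all other $a_j$ and all $c_\ell$ with $\ell\in D$ tend to zero. To obtain $A_{ij}$, take $a_i=\epsilon$, $c_{ij}=1/\epsilon$, all other $a_k=\epsilon^2$ and all other driven $c_\ell=1$, and let $\epsilon\to0$. The constants $d_A$ are $d_i$ and $1$, respectively.

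Two pulses that sit at the same state have a nonzero constant overlap. If $A$ sits at $i$ and contains the link $ij$, then its overlap with any pulse sitting at $j$ is a positive constant times $e^{x_{ij}}$. Every walk on $G$ therefore gives a chain, whose weight is a nonzero constant times the exponential of the sum of $x$ along the walk. The graph is connected, and closed walks from any state realize every integer combination of the cycles $z_a$. This proves (a) and (b).

The series $f_A=\la\pi|i\ra$ are invertible. The series $f'_A$ are $K_i(x^0)$ and $e^{x^0_{ij}}-1$ with $ij\in D$. By section 3.3 they generate $I$, which proves (c).

\subsection{Fixed wells}

Now let the $a_i$ be fixed. Taking $c_{ij}=1$ and letting all other $c_\ell$ tend to zero gives the pulse $|u_{ij}\ra\la v_{ij}|$, where
\begin{equation}
|u_{ij}\ra=a_ie^{x_{ij}/2}|i\ra-a_je^{-x_{ij}/2}|j\ra,\qquad
\la v_{ij}|=e^{x_{ij}/2}\la j|-e^{-x_{ij}/2}\la i| .
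\end{equation}
We have $\la v_{ij}|u_{ij}\ra=-(a_i+a_j)$, and both vectors change sign when the link is reversed.

For consecutive links $ij$ and $jk$ of a walk, the overlap $\la v_{ij}|u_{jk}\ra$ is $e^{(x_{ij}+x_{jk})/2}$ times a positive constant. This constant is $a_j$ if $k\ne i$, and $a_i+a_j$ if $k=i$. Take a closed walk and append its first link once more. The resulting chain has the weight $e^{z\cdot\chi}$, up to a nonzero constant, where $z$ is the cycle traced by the walk. Every $z$ is traced by a closed walk with a prescribed first link, so (a) and (b) hold.

Next, $\la v_{ij}|\one\ra=2\sinh(x^0_{ij}/2)$ is an invertible multiple of $x^0_{ij}$. Each $\chi_a$ is a signed sum of the $x^0_\ell$, so these series generate $\mm$.

Finally, write $\pi_i=\la\pi|i\ra$. At $\chi=0$ the product $a_i\pi_i$ does not depend on $i$. Hence $\la\pi|u_{ij}\ra$ is an invertible multiple of
\begin{equation}
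x^0_{ij}+\ln(a_i\pi_i)-\ln(a_j\pi_j).
\end{equation}
This field vanishes at $\chi=0$, and its circulations are again $\chi$. So these series also generate $\mm$, and (c) holds with $I=\mm^2$.

\subsection{Weak driving with a prescribed period}

In both settings we now have $\mathcal T=I_N$. Let $r=\dim I_N$; there is nothing to prove if $r=0$. For a sequence of steps $M$, let $M(\theta)$ be the same sequence with all durations multiplied by $\theta>0$. Since $\ln F(M(\theta))\to0$ as $\theta\to0$, the derivatives $\partial_\theta\ln F(M(\theta))$ also span $I_N$. Choose $r$ of them that form a basis, and join the corresponding sequences into one period as in section 4.1.

By (\ref{reset}), for large $\tau$ the derivatives of $S$ with respect to $\theta_1,\ldots,\theta_r$ form a basis of $I_N$. Let $k$ be the number of steps in this protocol. We have shown that the map from $k$-step protocols to $I_N$ has full rank at some point.

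Changing the duration of a step is equivalent to multiplying all its $a_i$ by a common factor or, if the wells are fixed, all its $c_{ij}$. So the map still has full rank at some point when all durations are set to $T/k$, for any prescribed $T$. It is then a real analytic map on the connected space of values of the driven $E_i$ and $W_{ij}$ in the $k$ steps. Its rank is therefore full on a dense open set, which contains protocols arbitrarily close to any static one. Near a point of full rank the map is open. This proves assertion (iii) and the Fixed-Well Theorem.

\section{The lowest cumulants}

\subsection{Fixed barriers}

When $D$ is empty, $I$ is generated by the single function $g$ of section 3.4. Up to an invertible factor, $g$ is the determinant of the graph Laplacian with conductances $c_{ij}$ and parallel transports $e^{x_{ij}}$, which was studied in \cite{forman,kenyon}. In the gauge $K_i=d_ig$, equation (\ref{Sformula}) becomes
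\begin{equation}
S(\chi)=g(\chi)\,\mathcal N(\chi),\qquad \mathcal N=\sum_id_i\rho_i .
\label{factor}
\end{equation}
Thus the full form of the No-Pumping Theorem for fixed barriers is that {\it the generating function is divisible by $g$}. The protocol enters only through $\mathcal N$. By (\ref{rho0}), $\mathcal N(0)$ is the mean number of jumps per period.

Put $\Gamma=\Omega^{-1}/\sum_\ell c_\ell$, and let $w_a=\partial\mathcal N/\partial\chi_a$ at $\chi=0$. Equations (\ref{g}) and (\ref{factor}) give
\begin{eqnarray}
\lla Q_a\rra=0,\qquad \lla Q_aQ_{a'}\rra=\mathcal N(0)\,\Gamma_{aa'},\label{cov}\\
\lla Q_aQ_{a'}Q_{a''}\rra=w_a\Gamma_{a'a''}+w_{a'}\Gamma_{aa''}+w_{a''}\Gamma_{aa'} .\label{third}
\end{eqnarray}
Driving the wells can rescale the covariance matrix, but it cannot change any correlation coefficient. Of the $b(b+1)(b+2)/6$ third cumulants, only $b$ are independent.

\subsection{Driven barriers}

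For general $D$, let $z$ be any real combination of cycles of $G_0$, and put $Y=\sum_\ell z(\ell)e^{W_\ell}Q_\ell$. Substitute $x_\ell=\epsilon z(\ell)/c_\ell$ into (\ref{Sformula}). The field vanishes on $D$, and $K_i=\frac12\epsilon^2\sum_jz(ij)^2/c_{ij}+{\rm O}(\epsilon^3)$. The first order in $\epsilon$ gives $\lla Y\rra=0$, which is the Pumping-Restriction Theorem (\ref{prt}). The second order gives
\begin{equation}
\lla Y^2\rra=\sum_{\ell=ij}z(\ell)^2e^{W_\ell}\,[\rho_i(0)+\rho_j(0)] .
\label{var}
\end{equation}
This is also the special case of the covariance formula of \cite{aslyamov} in which the logarithmic response per unit flux is constant in time.

On a fixed link, (\ref{rho0}) gives $\rho_i(0)-\rho_j(0)=e^{W_{ij}}\lla Q_{ij}\rra$. The average pump currents therefore determine all the variances (\ref{var}), up to one unknown number for each of the $m$ components. This leaves $b_0(b_0+1)/2-m$ relations, in agreement with the value of $h_2$ in (\ref{hilbert}).

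\section{Current fluctuations and molecular motors}

The simplest motor is a ring of three states, such as the model in section 10 of \cite{review}, or a [2]catenane with three stations \cite{leigh}. Let its barriers be equal and fixed, and let $Q$ count full rotations. We drive it by making the wells $1$, $2$ and $3$ shallow in turn, keeping the other two very deep. In the limit, each stage ejects the particle from one well to either neighbor with probability $1/2$.

After a period the particle is in state $1$ or $2$. With $\omega=e^{\chi/3}$ assigned to each forward jump, the evolution matrix on these two states is
\begin{equation}
\left(\begin{array}{cc}
\frac12+\frac18\omega^3 & \frac18\omega+\frac14\omega^{-2}\\[2pt]
\frac12\omega^{-1}+\frac14\omega^2 & \frac14
\end{array}\right).
\end{equation}
Its characteristic equation and the resulting generating function are
\begin{equation}
\Lambda^2-\frac{6+e^\chi}{8}\,\Lambda-\frac{e^{-\chi}}{8}=0,\qquad
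S=\frac{\chi^2}{9}+\frac{\chi^3}{81}+{\rm O}(\chi^4).
\end{equation}
The mean rotation is zero, as it must be. The variance is $2/9$, which agrees with (\ref{cov}): here $\Gamma=1/9$, and the particle makes two jumps per period on average. The third cumulant is $2/27$. Thus a motor that cannot pump still reveals the direction of the driving in its noise.

Next consider the two-loop network of the introduction. Two states, ${\rm A}$ and ${\rm B}$, are each linked to the states $1$, $2$ and $3$, and all six barriers are equal and fixed. Let $Q_1,Q_2,Q_3$ now denote the currents from ${\rm A}$ to ${\rm B}$ along the three branches. Their sum is bounded, so it does not contribute to the long-time cumulants. The branches can be permuted without changing $g$, so $\Gamma$ has equal diagonal entries in these variables. Also $w_1+w_2+w_3=0$. Equations (\ref{cov}) and (\ref{third}) then give
\begin{equation}
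\lla Q_1^2\rra=\lla Q_2^2\rra=\lla Q_3^2\rra,\qquad
\lla Q_1^3\rra+\lla Q_2^3\rra+\lla Q_3^3\rra=0 .
\label{theta}
\end{equation}
These equalities hold even when the driving of the wells breaks every symmetry of the network.

For this network the finite-time equality (\ref{jar}) can be written explicitly. Let $r_1,r_2,r_3$ be the roots of $P(r)=r^3+3\epsilon r^2-\epsilon$, with $\epsilon\ne\pm1/2$. Set $e^{x_{a{\rm A}}}=1+r_a$ and $e^{x_{a{\rm B}}}=1-r_a$. Then $K_a=0$ at the three intermediate states. Since $P'(1)/P(1)=3$ and $P'(-1)/P(-1)=-3$, we have $\sum_a(1\pm r_a)^{-1}=3$, and so $K_{\rm A}=K_{\rm B}=0$ as well. Hence
\begin{equation}
\Big\la\,\prod_{a=1}^3(1+r_a)^{Q_{a{\rm A}}(t)}\,(1-r_a)^{Q_{a{\rm B}}(t)}\Big\ra=1
\end{equation}
for every time, initial state and protocol of the well depths.

\section{Discussion}

We have answered the two questions raised in section 9.3 of \cite{review}. The Pumping-Restriction Theorem is the first member of a hierarchy of relations among current cumulants, and the whole hierarchy follows from an exponential identity of the Jarzynski type. The hierarchy is complete, and its size at each order depends only on the cycles and components of the undriven part of the network. The two halves of the No-Pumping Theorem, which look alike for average currents, differ for fluctuations. Fixed barriers restrict the cumulants at every order once there are two loops, whereas fixed wells restrict only the mean.

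The relations also apply to geometric phases. For slow driving, $S$ is the sum of a dynamic and a geometric part \cite{nemenman,review}. The dynamic part is a time integral of static generating functions, so it lies in $I$. Since each $I_N$ is closed, the geometric part obeys (\ref{harm}) separately.

Equation (\ref{cov}) suggests a measurement. If a stimulus acts only on the well depths, the current correlations give the loop resistance matrix up to a factor, and the time course of the stimulus need not be known. Conversely, a change in a correlation coefficient shows that the stimulus also affects the barriers.

Several problems remain open. We have determined the equalities among the cumulants, but not the inequalities that bound the attainable set. If only some of the wells are driven, our relations still hold, but there may be more. The same is true if two states are joined by parallel links: for two states joined by two equal fixed barriers, symmetry removes all odd cumulants. Finally, exclusion interactions make the direction of a jump depend on the other particles, so the many-particle argument of section 3.2 fails. The theorem can still be applied to the graph of configurations, but assertion (iii) then assumes that the energy of each configuration is controlled separately. It would be interesting to know which further relations appear when only single-particle energies are driven.

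\end{document}
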